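\documentclass{amsart}
\usepackage{amssymb,esint}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hd}{\hat{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Critical metrics without volume assumptions]{Rigidity and regularity of critical metrics without volume assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

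\begin{abstract}
In Carron's gap theorem for critical metrics, we replace the pointwise decay of the curvature by a bound on $L^{n/2}$ means. For $n\ge3$ the exponent $n/2$ is optimal. The proof rests on a Bishop--Gromov inequality with an additive error term, which also gives $\epsilon$-regularity and an upper volume bound without the non-collapsing hypotheses of Tian and Viaclovsky.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about rigidity and $\epsilon$-regularity for critical metrics when nothing is known about the volume of balls. All manifolds are connected and have dimension $n\ge2$.

Following G.~Tian and J.~Viaclovsky \cite{TV1}, we call a metric \emph{critical} when
\begin{equation}\label{critical}
\nabla^*\nabla\ricci+\mathcal R(\ricci)=0,\qquad |\mathcal R(h)|\le\Upsilon\,|\Rm|\,|h|,
\end{equation}
where $\mathcal R$ is a linear action of the curvature on symmetric $2$-tensors. This covers metrics with harmonic curvature and, when the scalar curvature is constant, K\"ahler metrics and four-dimensional Bach-flat metrics. Our main result is the following gap theorem.

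\begin{theo}\label{A}
There is $\epsilon=\epsilon(n,\Upsilon)>0$ with the following property. Let $(M^n,g)$ be complete, noncompact and critical. If for some $o\in M$ and all $r>0$
\begin{equation}\label{hypA}
\fint_{B(o,r)}\big(d(o,y)^2|\Rm(y)|\big)^{n/2}\,d\vol(y)\le\epsilon,
\end{equation}
then $g$ is flat. For every $n\ge3$, the statement is false if $n/2$ is replaced by any smaller positive exponent.
\end{theo}

By H\"older's inequality the same conclusion holds for every exponent $p\in[n/2,\infty]$. The case $p=\infty$ is the main theorem of G.~Carron's paper \cite{Ca}, which extended a result of V.~Minerbe \cite{Mi} on Ricci flat metrics:

\begin{thm}[Carron]\label{carron}
A complete noncompact critical metric with $d(o,\cdot)^2|\Rm|\le\epsilon(n,\Upsilon)^2$ is flat.
\end{thm}

Noncompactness is implicit in \cite{Ca}, and it is needed (Remark \ref{compact}). We deduce Theorem \ref{A} from an $\epsilon$-regularity theorem whose only hypothesis is one integral over one ball.

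\begin{theo}\label{B}
There are $\epsilon>0$ and $C$, depending only on $n$ and $\Upsilon$, such that on a complete critical $(M^n,g)$
$$r^n\fint_{B(x,r)}|\Rm|^{n/2}\le\epsilon\quad\Longrightarrow\quad\sup_{B(x,r/2)}|\Rm|\le C\Big(\fint_{B(x,r)}|\Rm|^{n/2}\Big)^{2/n}.$$
In particular, $g$ is flat if $\liminf_{r\to\infty}r^n\fint_{B(x,r)}|\Rm|^{n/2}<\epsilon$.
\end{theo}

For Einstein metrics this goes back to M.~Anderson \cite{An1,An2}. For critical metrics, the earlier versions known to us assume in addition one of the following:
\begin{itemize}
\item a Sobolev inequality \cite{TV1,CW};
\item a lower bound on the volume of all smaller balls \cite[Theorem 1.2]{TV3}, \cite[\S3.2]{Ca};
\item smallness of the normalized integral on all smaller balls \cite[\S3.3]{Ca}, \cite[\S2.1]{GJ};
\item a lower bound on the Ricci curvature \cite[Lemma 2.4]{We}, \cite[\S2.1]{GJ}.
\end{itemize}
The division by the volume cannot be dropped: J.~Cheeger and G.~Tian \cite{CT} dropped it for Einstein $4$-manifolds, but H.~Ge and W.~Jiang \cite[Theorem 1.6]{GJ} showed that this fails for critical metrics.

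The difficulty is to pass from one ball to the smaller ones. With an $L^p$ bound, $p>n/2$, one could use the comparison theorem of P.~Petersen and G.~Wei \cite{PW}, but that theorem does not reach $p=n/2$. We prove the following substitute.

\begin{theo}\label{C}
There is $C=C(n,\Upsilon)$ such that on a complete critical $(M^n,g)$, for all $x\in M$, $r>0$, $y\in B(x,\frac34r)$ and $0<s\le r/4$,
\begin{equation}\label{BG}
\frac{\vol B(x,r)}{r^n}\le C\Big(\frac{\vol B(y,s)}{s^n}+\int_{B(x,r)}|\Rm|^{n/2}\Big).
\end{equation}
In particular $\vol B(x,r)\le Cr^n\big(1+\int_{B(x,r)}|\Rm|^{n/2}\big)$.
\end{theo}

An upper volume bound is the key step in the compactness theory of Tian and Viaclovsky \cite{TV2,TV3}; see \cite{ZZ} for a recent use. In \cite[Theorem 1.3]{TV3} it is proved in dimension $4$, from an $L^2$ curvature bound together with either a Sobolev inequality, or a lower volume bound and a bound on $b_1(M)$. Theorem \ref{C} needs none of these extra hypotheses, and its linear dependence on the curvature integral is optimal.

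The method also applies to metrics that satisfy no equation.

\begin{theo}\label{D}
For $n\ge3$ there is $\delta(n)>0$ such that every complete $(M^n,g)$ with $d(o,\cdot)^2|\Rm|\le\delta(n)$ outside a compact set satisfies $\vol B(o,r)=O(r^n)$ as $r\to\infty$.
\end{theo}

Standard comparison gives only an exponent slightly larger than $n$ (cf.\ \cite{LS}). The exponent $n$ was obtained in \cite{TV2,TV3} for $|\Rm|=o(d^{-2})$, under non-collapsing and further topological or integral hypotheses. Theorem \ref{D} is false for surfaces, as the end $dr^2+(r\log r)^2d\theta^2$ shows.

Here is the idea. Let $u$ be a version of the curvature radius. Away from the places where curvature is concentrated, $u$ is nearly a distance function in a nearly flat space. So the flux of $u^{1-n}\nabla u$ is nearly monotone, with a small error at each scale, and the number of scales is unbounded. Where $u$ is not almost conical, the monotonicity is strict enough to pay for the error. Where it is almost conical, the level sets are close to spherical space forms, so the flux is close to $\vol(\mathbb S^{n-1})/|\pi_1|$ and the errors do not accumulate. The alternative between a definite gain and an almost conical region comes from Cheeger and Colding \cite{CC}. Annuli modelled on $\R^n/\Gamma$ play a related role in \cite{CT,TV1}, and integrals of the curvature radius are estimated in \cite{CT,We} under Ricci bounds.

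Section \ref{examples} shows that Theorems \ref{B} and \ref{C} fail for the weak $L^{n/2}$ norm when $n\geq 3$. We do not decide whether Theorem \ref{A} holds for that norm, and we do not determine the best $\epsilon$.

\section{Definitions and tools}

We normalize $|\Rm|$ so that it bounds the sectional curvatures, and we write $\Delta=\dive\nabla$. The manifold $(M,g)$ is always complete.

\subsection{Regular metrics}

\begin{defi}
Let $\Lambda\ge1$. The metric is \emph{$\Lambda$-regular} if $|\Rm|\le K\le s^{-2}$ on $B(y,s)$ implies $|\nabla\Rm|\le\Lambda K/s$ on $B(y,s/2)$.
\end{defi}

This is the $(\Lambda,1)$ regularity of \cite{Ca}. We use equation \eqref{critical} only through the next result.

\begin{prop}[{\cite[\S2.2]{Ca}}]\label{regular}
A complete critical metric is $\Lambda$-regular, with $\Lambda=\Lambda(n,\Upsilon)$.
\end{prop}

We recall the reason. Take $s=1$, lift the metric by $\exp_y$, and use harmonic charts with $W^{2,p}$ bounds for some $p>n$. Equation \eqref{critical} bounds $\ricci$ in $W^{2,p}$ by $CK$. The identity $\nabla^*\nabla\Rm=\Rm*\Rm+\nabla^2*\ricci$ then bounds $\Rm$ in $W^{2,p}\subset C^1$ by $CK$.

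As in \cite{Ca}, integrating the gradient bound gives, for a $\Lambda$-regular metric and $\theta\in(0,1]$,
\begin{equation}\label{persist}
\left.\begin{array}{l}|\Rm|\le K\le s^{-2}\text{ on }B(y,s)\\ |\Rm(y)|\ge\theta K\end{array}\right\}\ \Longrightarrow\ |\Rm|\ge\frac{\theta K}2\text{ on }B\Big(y,\frac{\theta s}{2\Lambda}\Big).
\end{equation}

\subsection{Gauges}

Until the end of Section \ref{inequality} we assume $n\ge3$. Unless stated otherwise, the metric is arbitrary and the constants $C$, $c$, $O(\cdot)$ depend only on $n$. Let $0<\delta\le1/100$.

\begin{defi}
Let $h:M\to(0,\infty]$ be lower semicontinuous and not identically infinite, and put
$$u(y)=\min_{z\in M}\sqrt{d(y,z)^2+h(z)^2}.$$
We call $u$ a \emph{$\delta$-gauge} if $u^2|\Rm|\le\delta$ on $M$. A point $z$ where the minimum is attained is a \emph{foot} of $y$. We let $X$ be the closed set of points $y$ having a foot $z$ with $h(z)^2\ge\delta u(y)^2$.
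\end{defi}

A gauge is positive and $1$-Lipschitz. We fix one and set $w=u^2/2$.

\begin{lem}\label{concave}
We have $\Delta w\le n(1+\delta)$ in the sense of distributions. If $z$ is a foot of $y$, there is $\xi\in T_yM$ with $|\xi|=d(y,z)$ and
\begin{equation}\label{support}
w(\exp_yv)\le w(y)+\langle\xi,v\rangle+\tfrac12(1+\delta)|v|^2\qquad\text{for all }v\in T_yM.
\end{equation}
In particular $|\nabla u|^2\ge1-\delta$ almost everywhere outside $X$.
\end{lem}

\begin{proof}
Let $\gamma:[0,\ell]\to M$ be a unit speed minimizing geodesic from $z$ to $y$. Then $u(\gamma(t))\ge u(y)-(\ell-t)\ge t$, so $t^2|\Rm(\gamma(t))|\le\delta$. Extend $v\in T_yM$ to a parallel field $V$ along $\gamma$, and put $c_v(t)=\exp_{\gamma(t)}(tV(t)/\ell)$. Then
$$w(\exp_yv)\le\frac\ell2\int_0^\ell|c_v'|^2\,dt+\frac{h(z)^2}2,$$
with equality at $v=0$. The right side is smooth in $v$. Its gradient at $0$ is $\xi=\ell\gamma'(\ell)$, and by the second variation formula its Hessian at $0$ is at most $(1+\delta)g$. If $\ell=0$, use $(|v|^2+h(z)^2)/2$ instead. Thus $\Hess w\le(1+\delta)g$ everywhere in the barrier sense, which gives the first two claims. Where $w$ is differentiable, $\nabla w=\xi$, which gives the last one.
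\end{proof}

Define two nonnegative Radon measures and a vector field by
$$\mu=u^{-n}\vol,\qquad\nu=u^{-n}\big(n(1+\delta)\vol-\Delta w\big),\qquad Z=u^{-n}\nabla w=u^{1-n}\nabla u.$$
Then
\begin{equation}\label{div}
\dive Z=\beta\mu-\nu,\qquad\text{where }\ 0\le\beta:=n(1+\delta-|\nabla u|^2)\le2n\delta+n\one_X.
\end{equation}

Let $\hd$ be the length distance of $u^{-2}g$, and let $\hB$ denote its balls. Since $u$ is $1$-Lipschitz, so is $\log u$ for $\hd$, and
\begin{equation}\label{dhat}
d(y,y')\le\big(e^{\hd(y,y')}-1\big)u(y),\qquad B(y,u(y)/2)\subset\hB(y,1).
\end{equation}
We put
$$B_y=B(y,u(y)/8),\qquad X^*=\{y:\hd(y,X)<1\}.$$

On $B(y,u(y)/2)$ we have $|\Rm|\le4\delta/u(y)^2$. By the Bishop--Gromov inequality, $\mu$ is therefore uniformly doubling on $\hd$-balls of small radius. As $\hd$ is a length distance, $\mu$ is doubling up to any radius $R$, with a constant $C(n,R)$.

\begin{lem}\label{average}
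Let $R>0$ and $0<\theta\le1/2$. Let $\lambda$ be a Borel measure, and $f\ge0$ a Borel function on $H\subset M$. Suppose that for each $y\in H$ there is $y'\in\hB(y,R)$ such that $B'=B(y',\theta u(y'))$ satisfies $f(y)\mu(B')\le\lambda(B')$. Then
$$\int_Hf\,d\mu\le C(n,R,\theta)\,\lambda(M).$$
\end{lem}

\begin{proof}
Let $R'=R+1$. By doubling, $f(y)\le C\lambda(\hB(y,R'))/\mu(\hB(y,2R'))$. Integrate and apply Fubini's theorem, noting that $\hB(z,R')\subset\hB(y,2R')$ when $\hd(y,z)<R'$.
\end{proof}

\subsection{Almost conical points}

We measure how far $u$ is from the distance to a point in Euclidean space by the continuous function
$$a(y)=\frac1{u(y)}\ \min_{p\in T_yM,\ |p|=u(y)}\ \max_{|v|\le u(y)/10}\big|u(\exp_yv)-|v-p|\big|.$$

\begin{lem}\label{gain}
For each $\eta>0$ there is $\kappa=\kappa(n,\eta)\in(0,1]$ such that, if $\delta\le\kappa$ and $a(y)\ge\eta$, then
$$\nu(B_y)+\mu(B_y\cap X^*)\ge\kappa\,\mu(B_y).$$
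\end{lem}

\begin{proof}
If $y\in X$, then $B_y\subset X^*$ and there is nothing to prove. So if the lemma fails, there are examples with $\delta_i\to0$, $y_i\notin X_i$, $a(y_i)\ge\eta$ and $\nu(B_{y_i})/\mu(B_{y_i})\to0$. Scale so that $u(y_i)=1$, and identify $T_{y_i}M$ with $\R^n$. On the Euclidean ball $\bB(1/2)$, the map $\exp_{y_i}$ is a local diffeomorphism, and the lifted metrics converge uniformly to the Euclidean one.

Suppose that a point of $B_{y_i}$ has $k$ preimages in $\bB(1/8)$. Lifting paths of length less than $1/4$ shows that every point of $B_{y_i}$ has at least $k$ preimages in $\bB(3/8)$. Hence $k\vol B_{y_i}\le C$. It follows that the lift of the measure $n(1+\delta_i)\vol-\Delta w_i$ has mass tending to $0$ on $\bB(1/8)$.

Along a subsequence, the lifts of $w_i$ converge uniformly, and their differentials converge weakly-$*$. The limit $w_\infty$ solves $\Delta w_\infty=n$ on $\bB(1/8)$. Since $y_i\notin X_i$, \eqref{support} gives a unit vector $\xi$ with $w_\infty(v)\le\frac12|v+\xi|^2$, and equality holds at $v=0$. The difference of the two sides is harmonic, so it vanishes. Thus $a(y_i)\to0$, a contradiction.
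\end{proof}

\begin{lem}\label{smooth}
There is a smooth function $F>0$ on $M$ such that at every point
$$\frac{|F-w|}{u^2}+\Big|\frac{|\nabla F|}u-1\Big|+|\Hess F-g|\le C(a+\delta).$$
\end{lem}

\begin{proof}
Fix a smooth function $\varphi\ge0$ supported in $[-\frac1{400},\frac1{400}]$, with $\varphi(0)>0$, and put
$$F(x)=\int_Mu(q)^{2-n}\sum_{\xi\in\exp_q^{-1}(x)}\varphi\big(|\xi|^2/u(q)^2\big)\,d\vol(q).$$
By homogeneity and rotation invariance, the same formula in $\R^n$ with $u(q)=|q-p|$ gives a multiple of $|x-p|^2$. We normalize $\varphi$ so that it gives $\frac12|x-p|^2$.

The map $\exp_q$ is nonsingular for $|\xi|<u(q)/2$. So the sum is smooth in $x$, locally uniformly in $q$, and $F$ is smooth. No derivative of $u$ is involved.

Scale so that $u(x)=1$. Reversing geodesics, each term corresponds to a vector $v\in T_xM$ with $\exp_xv=q$ and $|v|\le1/19$. The corresponding branch of $|\xi|^2/2$ has gradient $-v$ and Hessian $g+O(\delta)$ at $x$. The Jacobian $J$ of $\exp_x$ is $1+O(\delta)$. With $U=u(\exp_xv)$, and with $\varphi,\varphi',\varphi''$ evaluated at $|v|^2/U^2$, the area formula gives
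\begin{gather*}
F(x)=\int U^{2-n}\varphi\,J\,dv,\qquad\nabla F(x)=-2\int U^{-n}\varphi'\,v\,J\,dv,\\
\Hess F(x)=\int\big(4U^{-n-2}\varphi''\,v\otimes v+2U^{-n}\varphi'\,(g+O(\delta))\big)J\,dv,
\end{gather*}
where the integrals are over $|v|\le1/10$. Let $p$ realize $a(x)$. Replacing $U$ by $|v-p|$, $J$ by $1$ and $g+O(\delta)$ by $g$ changes the integrals by $O(a(x)+\delta)$, and yields the Euclidean values $\frac12$, $-p$ and $g$.
\end{proof}

\subsection{Necks}

Let $b=\sqrt{2F}$. Let $\eta_0=\eta_0(n)$ be small, assume $\delta\le\eta_0$, and put $\Omega=\{a<\eta_0\}$. By Lemma \ref{smooth} and the Gauss equation, on $\Omega$ the quantities $b/u$ and $|\nabla b|$ are $1+O(a+\delta)$, and the level sets of $b$ have sectional curvature $(1+O(a+\delta))b^{-2}$. We take $\eta_0$ so small that these errors are below $1/(100n)$.

A \emph{leaf} is a compact connected component of a level set of $b$ which is contained in $\Omega$. By the Bonnet--Myers theorem, a leaf at level $t$ has finite fundamental group, intrinsic diameter less than $4t$, and $\hd$-diameter less than $5$.

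The flow of $\nabla b/|\nabla b|^2$ carries a leaf to leaves as long as the image stays in $\Omega$. Hence the union of all leaves is a disjoint union of open sets $N\simeq\Sigma\times(t_-,t_+)$, on which $b$ is the second coordinate. We call these sets \emph{necks}. We write $\Sigma_t$ for the leaf of $N$ at level $t$, and put
$$A_N=\vol(\mathbb S^{n-1})/|\pi_1(\Sigma)|.$$
In $\Omega$, a flow line along which $b$ doubles has $\hd$-length less than $1$.

\begin{lem}\label{neck}
\begin{enumerate}
\item[i)] If $\hB(y,5)\subset\Omega$, then $y$ lies on a leaf.
\item[ii)] If $\delta\le\eta\le\eta_0$ and $a\le\eta$ on $\Sigma_t$, then $\vol_{n-1}\Sigma_t=(1+O(\eta))A_Nt^{n-1}$.
\item[iii)] Every neck $N$ has $t_->0$. For each $y\in N$ with $b(y)<2t_-$ there is $y'\in\hB(y,6)$ with $a(y')\ge\eta_0$.
\item[iv)] If $y,y'\in N$ and $b(y')\le b(y)$, then $d(y,y')\le6u(y)$.
\end{enumerate}
\end{lem}

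\begin{proof}
i) Curves in the level set that start at $y$ and have length at most $4b(y)$ stay in a compact subset of $\hB(y,5)$. Thus intrinsic geodesics from $y$ extend to that length, and by the Bonnet--Myers argument they have stopped minimizing by then. So the component of $y$ is compact and lies in $\hB(y,5)$.

ii) The universal cover of $(\Sigma_t,t^{-2}g)$ has curvature $1+O(\eta)$. Klingenberg's theorem says that a compact simply connected manifold with curvature in $(K/4,K]$ has injectivity radius at least $\pi/\sqrt K$ (see \cite{CE}). The volume comparisons of Bishop and G\"unther then show that the cover has volume $(1+O(\eta))\vol(\mathbb S^{n-1})$.

iii) A descending flow line has finite length, so it converges to a point $y_0$, and $t_-=b(y_0)>0$. This point lies in $\overline N\setminus N$, hence in no neck. Now apply i) at $y_0$.

iv) Follow the flow line from $y$ down to the level of $y'$, then move in the leaf.
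\end{proof}

\section{An integral inequality for gauges}\label{inequality}

\subsection{The main estimate}

\begin{prop}\label{main}
There are $\delta_0(n)>0$ and $C(n)$ with the following property. Let $u$ be a $\delta$-gauge with $\delta\le\delta_0$, let $\sigma\ge0$ be a $1$-Lipschitz function with compact support, and let $D=\{\sigma>12u\}$. Then
$$\int_Du\,d\mu\le C\int_{D\cap X^*}\sigma\,d\mu.$$
\end{prop}

\begin{proof}
Call the two integrals $P$ and $Q$. We shall choose $\eta_0$, then $\eta_1<\eta_0$, then $\delta_0$, each depending only on $n$. With $\kappa_j=\kappa(n,\eta_j)$ from Lemma \ref{gain}, we require $\delta_0\le\min(\eta_1,\kappa_0,\kappa_1)$. The constants $C$ below do not depend on these choices.

The function $\chi=(\sigma-12u)_+$ is $13$-Lipschitz. Almost everywhere on $D$,
$$-\langle\nabla\chi,Z\rangle\ge u^{1-n}(12|\nabla u|^2-1)\ge u^{1-n}(10-11\cdot\one_X).$$
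Therefore
\begin{equation}\label{start}
10P\le\int\chi\dive Z+Q.
\end{equation}

\smallskip\noindent\emph{Step 1: a cutoff along the necks.}
A \emph{slab} of a neck $N$ is a set $S_k=N\cap\{2^k\le b\le2^{k+1}\}$, where $k\in\mathbb Z$ and $[2^k,2^{k+1}]\subset(t_-,t_+)$. Its $\hd$-diameter is less than $6$. Fix a large numerical constant $L$. We call a slab $S$ \emph{good} if
$$\chi\ge Lu\ \text{ on }S,\qquad a<\eta_1\ \text{ on }\{\hd(\cdot,S)<1\}.$$
A neck has finitely many good slabs, because $t_->0$ and $\chi$ has compact support.

Consider a neck $N$ with at least two good slabs; sums over $N$ will run over these necks only. Let $S_{k_-}$ and $S_{k_+}$ be its lowest and highest good slabs, which we call \emph{extreme}. Put $T_N=N\cap\{2^{k_-}\le b\le2^{k_++1}\}$. Choose a smooth function $\zeta_N:M\to[0,1]$ which is supported in $T_N$, depends only on $b$ there, equals $1$ between the extreme slabs, and satisfies $b|\zeta_N'|+b^2|\zeta_N''|\le C$. Let $\zeta=\sum_N\zeta_N$. By construction:
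\begin{equation}\label{cross}
\text{any path from }\{\zeta<1\}\text{ to }T_N\text{ meets an extreme slab of }N.
\end{equation}

Fix $y_N$ in the bottom leaf of $T_N$ and let $\chi_N=\chi(y_N)$. Lemma \ref{neck}\,iv) gives $|\chi-\chi_N|\le78u$ on $T_N$. Applied from the top leaf, it also gives $T_N\subset D$, provided $L>78$.

\smallskip\noindent\emph{Step 2: the estimate on the necks.}
Since $(n-2)Z=-\nabla u^{2-n}$, we have
$$\int\zeta_N\dive Z=-\frac1{n-2}\int u^{2-n}\Delta\zeta_N.$$
The integrand is supported in the extreme slabs. There $u=(1+O(\eta_1))b$ and $|\Delta\zeta_N|\le Cb^{-2}$. Replace $u$ by $b$, integrate by parts, and use the coarea formula and Lemma \ref{neck}\,ii):
\begin{equation}\label{flux}
\int\zeta_N\dive Z=-\int\zeta_N'(t)\Big(t^{1-n}\int_{\Sigma_t}|\nabla b|\Big)dt+O(\eta_1)A_N=O(\eta_1)A_N.
\end{equation}
The last equality holds because $\int\zeta_N'\,dt=0$. The point is that the error does not depend on the length of the neck.

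Next let $\psi=\zeta_Nb^{1-n}$, so that $|\Delta\psi|\le Cb^{-1-n}$. By Lemma \ref{smooth},
\begin{align*}
\int u\zeta_N\,d\nu&\le2\int\psi\,\big(n(1+\delta)\vol-\Delta w\big)\\
&=2\int\psi\,\big(n(1+\delta)-\Delta F\big)+2\int(F-w)\Delta\psi\le C\eta_0\int_{T_N}u\,d\mu.
\end{align*}
Together with \eqref{div}, this gives
$$\int(\chi-\chi_N)\zeta_N\dive Z\le78\int u\zeta_N\,(\beta\,d\mu+d\nu)\le C\eta_0\int_{T_N}u\,d\mu+C\int_{T_N\cap X}u\,d\mu.$$
We fix $\eta_0$ so that $C\eta_0\le1$ here. Adding $\chi_N$ times \eqref{flux} and summing over $N$, we get
\begin{equation}\label{inside}
\int\chi\zeta\dive Z\le C\eta_1\sum_N\chi_NA_N+P+CQ.
\end{equation}

\smallskip\noindent\emph{Step 3: the gain outside the necks.}
Consider the finite measure $\lambda=\chi(1-\zeta)\nu+\chi\one_{X^*}\mu$. By \eqref{div},
\begin{equation}\label{outside}
\int\chi(1-\zeta)\dive Z\le-\lambda(M)+2n\delta\int\chi(1-\zeta)\,d\mu+(n+1)Q.
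\end{equation}
Let $j\in\{0,1\}$, and suppose that $\zeta(y')=0$ and $a(y')\ge\eta_j$. Then $y'$ is at $\hd$-distance at least $1$ from every good slab. By \eqref{cross}, $\zeta$ vanishes on $B_{y'}$. So Lemma \ref{gain} gives
\begin{equation}\label{pay}
\lambda(B_{y'})\ge\kappa_j\,\mu(B_{y'})\inf_{B_{y'}}\chi.
\end{equation}

We first use this at the lower ends of the necks. The sets $H_N=N\cap\{b<2t_-\}$ are disjoint, and $\mu(H_N)\ge cA_N$ by Lemma \ref{neck}\,ii). For $y\in H_N$, Lemma \ref{neck}\,iii) gives $y'\in\hB(y,6)$ with $a(y')\ge\eta_0$. This point lies in no neck, so $\zeta(y')=0$. By Lemma \ref{neck}\,iv) and \eqref{dhat}, the ball $B_{y'}$ is within a numerical multiple of $u(y_N)$ of $y_N$. As $\chi_N\ge Lu(y_N)$, we have $\chi\ge\chi_N/2$ on $B_{y'}$ once $L$ is large. Now \eqref{pay} and Lemma \ref{average}, with $f=\chi_N$ on $H_N$, give
\begin{equation}\label{ends}
\sum_N\chi_NA_N\le C\kappa_0^{-1}\lambda(M).
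\end{equation}

\smallskip\noindent\emph{Step 4: the error outside the necks.}
By \eqref{dhat} there is a numerical constant $L'$ such that $\chi(y)>L'u(y)$ implies $\chi\ge\chi(y)/2\ge Lu$ on $\hB(y,31)$. We claim that \emph{if $\chi(y)>L'u(y)$ and $\zeta(y)<1$, then there is $y'\in\hB(y,30)$ with $\zeta(y')=0$ and $a(y')\ge\eta_1$.}

Suppose not. Points with $0<\zeta<1$ lie in good slabs, so $a<\eta_1$ on all of $\hB(y,30)\cap\{\zeta<1\}$. There are two cases.

Assume first that $\zeta<1$ on $\hB(y,20)$. By Lemma \ref{neck}\,i), the connected set $\hB(y,15)$ is covered by necks, so it lies in one of them. Then $y$ belongs to a slab $S_k$, and the slabs $S_{k-1}$ and $S_{k+1}$ exist and lie in $\hB(y,7)$. Both are good, so $\zeta(y)=1$. This is a contradiction.

Otherwise, by \eqref{cross}, $\hB(y,20)$ meets an extreme slab of some neck $N$. Say it is $S_{k_-}$; the other case is symmetric. Since $a<\eta_1$ within $\hd$-distance $1$ of $S_{k_-}$, the flow continues and the slab $S'=S_{k_--1}$ exists. It lies in $\hB(y,27)$, and $\zeta=0$ on it. Let $\hd(y'',S')<1$. If $\zeta(y'')<1$, then $a(y'')<\eta_1$ by our assumption. If $\zeta(y'')=1$, then by \eqref{cross} the point $y''$ is at $\hd$-distance less than $1$ from a good slab, and again $a(y'')<\eta_1$. So $S'$ is good, which contradicts the definition of $k_-$. The claim is proved.

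The points where $\chi\le L'u$ contribute at most $L'P$ to $\int\chi(1-\zeta)\,d\mu$. To the other points we apply the claim, \eqref{pay} and Lemma \ref{average} with $f=\chi$. This gives
\begin{equation}\label{error}
\int\chi(1-\zeta)\,d\mu\le L'P+C\kappa_1^{-1}\lambda(M).
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Combining \eqref{start}, \eqref{inside}, \eqref{outside}, \eqref{ends} and \eqref{error}, we obtain
$$10P\le(1+2nL'\delta)P+\big(C\eta_1\kappa_0^{-1}+C\delta\kappa_1^{-1}-1\big)\lambda(M)+CQ.$$
Choose $\eta_1$ with $C\eta_1\kappa_0^{-1}\le1/2$. Then choose $\delta_0$ with $C\delta_0\kappa_1^{-1}\le1/2$ and $2nL'\delta_0\le1$. We get $8P\le CQ$.
\end{proof}

From now on we fix $\delta=\delta(n)\le\delta_0$ such that $576(n-1)\delta\le1/2$.

\subsection{Small quadratic decay at infinity}

\begin{proof}[Proof of Theorem \ref{D}]
Write $d=d(o,\cdot)$, and suppose that $d^2|\Rm|\le\delta$ outside $\overline B(o,R)$. Choose $h_0\in(0,R]$ with $h_0^2|\Rm|\le\delta$ on this ball. Let $h=h_0$ on the ball and $h=\infty$ elsewhere. Then $u^2=(d-R)_+^2+h_0^2$, which is at most $d^2$ outside the ball. So $u$ is a $\delta$-gauge. The set $X=\{\delta u^2\le h_0^2\}$ is bounded, and hence $\mu(X^*)<\infty$.

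Take $\sigma=(20r-d)_+$ with $r\ge R$. On $B(o,r)$ we have $u\le r$, so $B(o,r)\subset D$. Proposition \ref{main} gives $r^{1-n}\vol B(o,r)\le Cr\mu(X^*)$.
\end{proof}

\subsection{The gauge of a regular metric}

\begin{prop}\label{hardy}
Let $g$ be $\Lambda$-regular and not flat, and let $u$ be the $\delta$-gauge defined by $h=(\delta/|\Rm|)^{1/2}$. For every $1$-Lipschitz function $\sigma\ge0$ with compact support,
$$\int_{\{\sigma>12u\}}u^{1-n}\,d\vol\le C(n,\Lambda)\int_M\sigma\,|\Rm|^{n/2}\,d\vol.$$
\end{prop}

\begin{proof}
The function $u$ is a $\delta$-gauge because $u\le h$. Let $y\in D\cap X^*$. Choose $y_1\in X$ with $\hd(y,y_1)<1$, and a foot $z$ of $y_1$ with $d(y_1,z)^2\le(1-\delta)u(y_1)^2$. On a minimizing geodesic from $y_1$ to $z$ we have $u\ge\delta u(y_1)/2$. Hence $\hd(y,z)<1+2/\delta$ and $u(z)\ge\delta h(z)/2$. The second inequality says that
$$|\Rm(z)|\ge\frac{\delta^3}{4u(z)^2}.$$
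On the other hand, $|\Rm|\le4\delta/u(z)^2$ on $B(z,u(z)/2)$. By \eqref{persist}, $|\Rm|\ge\delta^3/(8u(z)^2)$ on $B'=B(z,\theta u(z))$, where $\theta=\delta^2/(64\Lambda)$.

We have $u(z)\le h(z)\le u(y_1)\le e\,u(y)$ and $d(y,z)\le(2e-1)u(y)$. So $B'\subset B(y,5u(y))$, and $\sigma\ge\sigma(y)/2$ on $B'$. Thus
$$\sigma(y)\mu(B')\le C\int_{B'}\sigma|\Rm|^{n/2}.$$
Lemma \ref{average} now bounds $\int_{D\cap X^*}\sigma\,d\mu$ by $C(n,\Lambda)\int_M\sigma|\Rm|^{n/2}$, and Proposition \ref{main} completes the proof.
\end{proof}

\section{Volume comparison, $\epsilon$-regularity and rigidity}

We prove Theorems \ref{C}, \ref{B} and \ref{A}, in this order, for every complete $\Lambda$-regular metric. By Proposition \ref{regular} this includes critical metrics. Constants now depend on $n$ and $\Lambda$. We write
$$E=\int_{B(x,r)}|\Rm|^{n/2},\qquad B'=B(x,\tfrac34r).$$

\subsection{Volume comparison}

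\begin{proof}[Proof of Theorem \ref{C} for $n\ge3$]
If $g$ is flat, \eqref{BG} follows from the Bishop--Gromov inequality. Otherwise, apply Proposition \ref{hardy} with $\sigma=(r-d(x,\cdot))_+$. Since $u\le r$ on $D=\{\sigma>12u\}$, we get
\begin{equation}\label{volD}
\vol D\le Cr^nE.
\end{equation}
Let $D_0=\{\sigma\ge24u\}$. On $B(x,r)\setminus D_0$ we have $(n-1)|\Rm|\le576(n-1)\delta\sigma^{-2}\le\frac12\sigma^{-2}$.

We first show that
\begin{equation}\label{layer}
\vol B(x,r)\le C\vol\big(D\cup B(x,r/2)\big).
\end{equation}
Let $\gamma$ be a unit speed geodesic from $x$. Let $\tau$ be the minimum of $r$ and its cut distance, and let $J(t)$ be the volume density along $\gamma$ in polar coordinates. Consider a component $(t_0,t_1)$ of $\{t\in(r/4,\tau):\gamma(t)\notin D_0\}$. For $t\in(t_0,t_1)$, apply the index lemma to fields that vanish on $[0,t_0]$ and grow linearly on $[t_0,t]$. This gives
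$$\frac{J'}J(t)\le\frac{n-1}{t-t_0}+\frac1{2(r-t)}.$$
So $J(t)(t-t_0)^{1-n}(r-t)^{1/2}$ is nonincreasing on $(t_0,t_1)$. Let $\ell=(r-t_0)/30$. Comparing $J(t)$ for $t\ge t_0+\ell$ with the values of $J$ on $(t_0+\ell/2,t_0+\ell)$, we find
$$\int_{t_0}^{t_1}J\,dt\le C\int_{t_0}^{\min(t_1,t_0+\ell)}J\,dt.$$
If $t_0=r/4$, the last integral is over points of $B(x,r/2)$. Otherwise $\gamma(t_0)\in D_0$, and it is over points of $D$, because there $\sigma-12u\ge(r-t_0)/2-13\ell>0$. Summing over the components and integrating over the directions gives \eqref{layer}.

Suppose now that $D_0$ meets $B'$. Join a point $q\in B'\setminus D_0$ to $D_0$ by a path in $B'$ of length less than $3r/2$, and let $q'$ be the first point of the path in $D_0$. Up to $q'$ we have $u\ge\sigma/24\ge r/96$, so $\hd(q,q')<144$. Moreover $u(q')=\sigma(q')/24$, so that $B(q',u(q')/2)\subset D$ and $u(q)\le2r$. Lemma \ref{average}, with $f=u^n$ and $\lambda=C\one_D\vol$, gives $\vol(B'\setminus D_0)\le C\vol D$. By \eqref{volD} and \eqref{layer}, $\vol B(x,r)\le Cr^nE$.

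Suppose finally that $D_0$ does not meet $B'$. Then $u\ge r/96$ on $B'$, so $|\Rm|\le Cr^{-2}$ within distance $r/200$ of $B'$. The Bishop--Gromov inequality, applied along chains of small balls centered in $B'$, gives $\vol B'\le C(r/s)^n\vol B(y,s)$. Together with \eqref{volD} and \eqref{layer}, this proves \eqref{BG}. The last assertion of the theorem follows by letting $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} for $n=2$]
No regularity is needed here. Along a minimizing geodesic from a point $q$, the Jacobi equation gives $(tJ'-J)'\le t|\Rm|J$. Hence $J(t)/t\le J(s)/s+\int_0^t|\Rm|J$ for $s\le t$, and this remains true when $J$ is extended by $0$ beyond the cut point. Write $V(q,t)=t^{-2}\vol B(q,t)$. Integrating, we get $V(q,t)\le V(q,s)+E$ whenever $s\le t$ and $B(q,t)\subset B(x,r)$.

Choose points $y=y_0,\dots,y_{12}=x$ on a minimizing geodesic, with steps at most $r/16$. Then
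$$V(y_{j+1},r/8)\le V(y_{j+1},r/16)+E\le4V(y_j,r/8)+E.$$
We also have $V(x,r)\le V(x,r/8)+E$ and $V(y,r/8)\le4V(y,s)+E$. These inequalities give \eqref{BG}.
\end{proof}

\subsection{$\epsilon$-regularity}

\begin{proof}[Proof of Theorem \ref{B}]
Let $v=r^{-n}\vol B(x,r)$, so that the hypothesis reads $E\le\epsilon v$. For small $\epsilon$, \eqref{BG} gives
$$\vol B(y,s)\ge cvs^n\qquad\text{for all }y\in B',\ s\le r/4.$$
We conclude with the almost maximum argument of \cite[\S3.2]{Ca}. Let $m$ be the maximum of $(\frac34r-d(x,\cdot))^2|\Rm|$ on $\overline{B'}$. We may assume $m>0$. Let $y$ be a point where it is attained, and put
$$\ell=\tfrac34r-d(x,y),\qquad K=4m/\ell^2,\qquad s=\tfrac\ell2\min(1,m^{-1/2}).$$
Then $|\Rm|\le K\le s^{-2}$ on $B(y,s)$, and $|\Rm(y)|=K/4$. By \eqref{persist}, $|\Rm|\ge K/8$ on $B(y,s/(8\Lambda))$. Therefore
$$E\ge cv(Ks^2)^{n/2}=cv\min(m,1)^{n/2}.$$
For small $\epsilon$ this forces $m\le C(E/v)^{2/n}$. On $B(x,r/2)$ we have $|\Rm|\le16m/r^2$, which is the desired estimate. The last assertion follows by letting $r\to\infty$ along a sequence.
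\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $g$ is not flat. By continuity there is $\rho>0$ with $\max_{\overline B(o,\rho)}|\Rm|=\rho^{-2}$. Either the hypothesis of Theorem \ref{B} fails on $B(o,4\rho)$, or its conclusion holds there. In both cases
\begin{equation}\label{lower}
\rho^n\fint_{B(o,4\rho)}|\Rm|^{n/2}\ge c_0=c_0(n,\Lambda)>0.
\end{equation}

Let $t\le\rho/5$. Since $M$ is noncompact, there is a point $y$ with $d(o,y)=2t$. The ball $B(y,t)$ lies in $B(o,3t)\setminus B(o,t)$. By the Bishop--Gromov inequality, $\vol B(y,t)\ge c\vol B(y,3t)\ge c\vol B(o,t)$. Hence $\vol B(o,3t)\ge(1+c)\vol B(o,t)$. Iterating, we find $\theta=\theta(n,\Lambda)\in(0,1)$ such that
$$\vol B(o,\theta\rho)\le\tfrac12c_0\vol B(o,4\rho).$$
So $B(o,\theta\rho)$ contributes at most $c_0/2$ to the left side of \eqref{lower}. Outside this ball $d(o,\cdot)\ge\theta\rho$, and we obtain
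$$\fint_{B(o,4\rho)}\big(d(o,\cdot)^2|\Rm|\big)^{n/2}\ge\tfrac12\theta^nc_0.$$
This contradicts \eqref{hypA} when $\epsilon<\theta^nc_0/2$. The optimality of the exponent is proved in \S\ref{exponent}.
\end{proof}

\begin{rem}\label{compact}
The proof uses only a point at distance $\tau\rho$ from $o$, for some fixed $\tau\in(0,1)$, with $\epsilon$ depending on $\tau$. So a compact manifold satisfying \eqref{hypA} is almost flat: $\diam(M)^2\max|\Rm|\le4\tau^2$.

It need not be flat. A left invariant metric on the three-dimensional Heisenberg group satisfies
$$\nabla^*\nabla\ricci+3\scal\,\big(\ricci-\tfrac13\scal\,g\big)=0,$$
so it is critical in the sense of \eqref{critical}. It has compact quotients of arbitrarily small diameter, and these satisfy even the pointwise bound of Theorem \ref{carron}.
\end{rem}

\section{Optimality}\label{examples}

Let $n\ge3$. On $\R^n\setminus\{x_1,\dots,x_k\}$ consider the classical metrics
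$$g=\Big(1+\sum_{j=1}^k\frac{m_j^{n-2}}{|x-x_j|^{n-2}}\Big)^{4/(n-2)}g_{\mathrm{eucl}},\qquad m_j>0.$$
They are complete, conformally flat and scalar flat. Hence they have harmonic curvature, and they are critical with $\Upsilon=\Upsilon(n)$.

\subsection{The exponent}\label{exponent}

Take $k=1$, $x_1=0$, a small $m=m_1$, and a point $o$ with $|o|=1$. The inversion in the sphere $|x|=m$ is an isometry. Each of the two halves of $M$ is uniformly bi-Lipschitz to the Euclidean domain $\{|x|\ge m\}$, and in these coordinates
$$|\Rm|\le Cm^{n-2}|x|^{-n},\qquad d(o,\cdot)\le C(1+|x|).$$
Moreover $\vol B(o,r)\ge cr^n$ for all $r$.

Let $1<p<n/2$. Where $|x|\ge1/2$ we have $d(o,\cdot)^2|\Rm|\le Cm^{n-2}$. The remaining region does not meet $B(o,1/2)$, and the integral of $(d(o,\cdot)^2|\Rm|)^p$ over it is at most $C_pm^{n-2p}$. Therefore
$$\sup_{r>0}\fint_{B(o,r)}\big(d(o,\cdot)^2|\Rm|\big)^p\le C_p\big(m^{(n-2)p}+m^{n-2p}\big),$$
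which tends to $0$ with $m$, although $g$ is not flat. By H\"older's inequality the supremum also tends to $0$ for $0<p\le1$. This completes the proof of Theorem \ref{A}. The balls $B(o,4)$ show in the same way that Theorem \ref{B} fails for every $p<n/2$.

\subsection{The weak norm and the linear bound}

Fix $k$ distinct points $x_j$ in the unit ball and a point $o$ with $|o|=2$. Take $m_j=2^{-j}m$, with $m$ small in terms of these data. All constants below are independent of $k$.

The spheres $|x-x_j|=m_j$ cut $M$ into a main piece and $k$ ends. After inversion, the $j$-th end is uniformly bi-Lipschitz to $\{|y|\ge m_j\}$, and there $|\Rm|\le Cm_j^{n-2}|y|^{-n}$. On the main piece $|\Rm|\le Cm_j^{n-2}|x-x_j|^{-n}+1$, where $x_j$ is the nearest of the $k$ points. Each end contributes a definite volume to $B=B(o,10)$. Hence
$$\vol B\ge ck,\qquad\int_B|\Rm|^{n/2}\le Ck.$$
So the linear dependence on the curvature integral in Theorem \ref{C} cannot be improved. Furthermore, for every $t>0$,
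$$t^{n/2}\vol\big(B\cap\{|\Rm|>t\}\big)\le C+C\sum_{j\,:\,tm_j^2\le C}(tm_j^2)^{(n-2)/2}\le C,$$
while $\sup_{B(o,5)}|\Rm|\to\infty$ as $m\to0$. Taking $k$ large, we see that Theorems \ref{B} and \ref{C} both become false if the $L^{n/2}$ norm is replaced by the weak $L^{n/2}$ norm.

\begin{thebibliography}{TV3}

\bibitem[An1]{An1} M.~Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact manifolds}, J. Amer. Math. Soc. 2 (1989).

\bibitem[An2]{An2} M.~Anderson, \emph{The $L^2$ structure of moduli spaces of Einstein metrics on $4$-manifolds}, Geom. Funct. Anal. 2 (1992).

\bibitem[Ca]{Ca} G.~Carron, \emph{Some old and new results about rigidity of critical metric}, arXiv:1012.0685.

\bibitem[CC]{CC} J.~Cheeger, T.~Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem[CE]{CE} J.~Cheeger, D.~Ebin, \emph{Comparison theorems in Riemannian geometry}, North-Holland, 1975.

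\bibitem[CT]{CT} J.~Cheeger, G.~Tian, \emph{Curvature and injectivity radius estimates for Einstein $4$-manifolds}, J. Amer. Math. Soc. 19 (2006).

\bibitem[CW]{CW} X.~Chen, B.~Weber, \emph{Moduli spaces of critical Riemannian metrics with $L^{n/2}$ norm curvature bounds}, Adv. Math. 226 (2011).

\bibitem[GJ]{GJ} H.~Ge, W.~Jiang, \emph{$\epsilon$-regularity for shrinking Ricci solitons and Ricci flows}, arXiv:1707.05511.

\bibitem[LS]{LS} J.~Lott, Z.~Shen, \emph{Manifolds with quadratic curvature decay and slow volume growth}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem[Mi]{Mi} V.~Minerbe, \emph{Weighted Sobolev inequalities and Ricci flat manifolds}, Geom. Funct. Anal. 18 (2009).

\bibitem[PW]{PW} P.~Petersen, G.~Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997).

\bibitem[TV1]{TV1} G.~Tian, J.~Viaclovsky, \emph{Bach-flat asymptotically locally Euclidean metrics}, Invent. Math. 160 (2005).

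\bibitem[TV2]{TV2} G.~Tian, J.~Viaclovsky, \emph{Moduli spaces of critical Riemannian metrics in dimension four}, Adv. Math. 196 (2005).

\bibitem[TV3]{TV3} G.~Tian, J.~Viaclovsky, \emph{Volume growth, curvature decay, and critical metrics}, Comment. Math. Helv. 83 (2008).

\bibitem[We]{We} B.~Weber, \emph{Curvature estimates for critical $4$-manifolds with a lower Ricci curvature bound}, arXiv:1309.3334.

\bibitem[ZZ]{ZZ} J.~Zhang, K.~Zhou, \emph{On the geometry of non-collapsed polarized cscK surfaces}, arXiv:2606.02816.

\end{thebibliography}

\end{document}
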